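\documentclass[11pt]{amsart}
\usepackage{a4wide,hyperref}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\let\al=\alpha
\let\de=\delta
\let\e=\varepsilon
\let\la=\lambda
\let\na=\nabla
\let\pa=\partial
\let\ze=\zeta
\newcommand{\sa}{\mathsf a}
\newcommand{\scc}{\mathsf c}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathbb T}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Zero-viscosity and shallow water limits]{Zero-viscosity and shallow water limits of the free surface Navier-Stokes equations in the analytic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

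\begin{abstract}
This paper deals with a viscous incompressible fluid, in two or three dimensions, which has a free surface and sticks to the bottom. For large data that are analytic in the tangential variables, we construct the solution on a time interval independent of the viscosity and of the aspect ratio. We justify the zero-viscosity limit, with the optimal rate, and the hydrostatic limit, each uniformly in the other parameter. In particular, the Saint-Venant equations are the limit of the Navier-Stokes equations with no-slip condition, whatever the relative size of the two parameters. Topography, shear and stratification are allowed.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Presentation of the problem and related results.}
Let $n\in\{1,2\}$ and $d=n+1$. A heavy fluid occupies the domain
$\Omega_t=\{(x,y):x\in\T^n,\ b(x)<y<\eta(t,x)\}$. In the shallow water scaling its motion is governed by
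\begin{align}\label{NS}
\left\{
\begin{aligned}
&\rho(\pa_t+u\cdot\na+v\pa_y)U+\de^{-1}(\na_\de p+\rho e_d)=\e^2\na_\de\cdot(\mu\,\mathbb SU),\\
&\na\cdot u+\pa_yv=0,\qquad(\pa_t+u\cdot\na+v\pa_y)(\rho,\mu)=0,\\
&\pa_t\eta+u\cdot\na\eta=v,\quad(\de\e^2\mu\,\mathbb SU-p)(-\de\na\eta,1)=0\quad\text{on }y=\eta,\\
&U=0\quad\text{on }y=b.
\end{aligned}
\right.
\end{align}
Here $\na=\na_x$, $\na_\de=(\de\na,\pa_y)$, $U=(u,\de v)$ and $\mathbb SU=\na_\de U+(\na_\de U)^T$. The parameter $\de$ is the ratio of the depth to the wavelength, and $\e^2=1/(\de\,\mathrm{Re})$, where $\mathrm{Re}$ is the Reynolds number based on the depth. The main case is a homogeneous fluid, $\rho=\mu=1$.

For $\e=0$ we obtain the free surface Euler equations, for which only $v=u\cdot\na b$ is imposed at the bottom. For $\de=0$ the momentum equation and the stress condition become the hydrostatic equations
\begin{align}\label{Hyd}
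\rho(\pa_t+u\cdot\na+v\pa_y)u+\na P=\e^2\pa_y(\mu\pa_yu),\qquad P=\int_y^\eta\rho\,dy',\qquad \e\pa_yu|_{y=\eta}=0.
\end{align}
For $\e=\de=0$ and $\rho=1$ these are the Benney equations \cite{Ben}. If moreover $u$ does not depend on $y$, they are the Saint-Venant equations
\begin{align}\label{SV}
\pa_t\eta+\na\cdot\big((\eta-b)u\big)=0,\qquad\pa_tu+u\cdot\na u+\na\eta=0.
\end{align}
A solution of \eqref{SV} slips along the bottom. Any derivation of \eqref{SV} from \eqref{NS} must therefore control a boundary layer of amplitude one, in a domain which is thin and unknown.

For fixed $\e,\de>0$, the local theory of \eqref{NS} goes back to Beale \cite{Bea}. Masmoudi and Rousset \cite{MR} proved the zero-viscosity limit in infinite depth, and Wang and Xin \cite{WX} proved it in finite depth with a slip condition at the bottom. In both works $\de$ is fixed and the boundary layers are weak. For a no-slip wall without free surface, the limit was proved for analytic data by Sammartino and Caflisch \cite{SC}. See \cite{Mae,KVW} and the survey \cite{MM} for later developments, and Wang, Wang and Zhang \cite{WWZ} for compressible fluids.

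Starting from the Euler equations, \eqref{SV} was justified for irrotational flows by Kano and Nishida \cite{KN} in the analytic class, and by Alvarez-Samaniego and Lannes \cite{AL} and Iguchi \cite{Igu} in Sobolev spaces. Castro and Lannes \cite{CL} allowed a shear which vanishes with $\de$. Bianchini and Duch\^ene \cite{BD} treated stratified fluids with an added thickness diffusivity. Starting from the Navier-Stokes equations, there are formal derivations of shallow water models by Gerbeau and Perthame \cite{GP}, with a friction law at the bottom, and by James, Lagr\'ee, Le and Legrand \cite{JLLL}, with the no-slip condition. Bresch and Noble \cite{BN} justified a model for laminar films on an inclined plane, a regime in which viscosity acts across the whole depth. Between fixed boundaries, the viscous hydrostatic limit is known when the horizontal viscosity survives \cite{AG,LT}, and for small analytic data when it does not \cite{PZZ}.

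We know of no proof of the zero-viscosity limit for \eqref{NS}, even with $\de=1$, and of no rigorous passage from \eqref{NS} to \eqref{SV}. This paper solves both problems for analytic data, by means of estimates which are uniform on the whole square $(\e,\de)\in[0,1]^2$.

Let $Q=\T^n\times(0,1)$, with variables $(x,\ze)$. We call a function $g$ on $Q$ \emph{tangentially analytic} if $\|\pa_x^\al g\|_{L^\infty}\le C^{|\al|+1}|\al|!$ for some $C$ and all $\al$. The initial domain is foliated by the surfaces
\[
y=\Phi_0(x,\ze)=b(x)+\int_0^\ze h_0(x,\ze')\,d\ze',\qquad0\le\ze\le1.
\]
At the point $(x,\Phi_0(x,\ze))$ the initial density is $\rho(\ze)$, the viscosity coefficient is $\mu(\ze)$ and the horizontal velocity is $u_0(x,\ze)$. The vertical velocity $v_0$ is then determined by incompressibility and impermeability of the bottom. We assume that $\rho,\mu$ are measurable and that, for some $c_0>0$,
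\begin{align}\label{H1}
c_0\le h_0,\rho,\mu\le c_0^{-1},\qquad b,\ h_0,\ \pa_\ze h_0,\ u_0\ \text{are tangentially analytic}.
\end{align}
For the zero-viscosity limit we also assume that there are $0=\ze_0<\dots<\ze_{N_0}=1$ such that
\begin{align}\label{H2}
\text{on each layer }\ze_j<\ze<\ze_{j+1},\quad\pa_\ze\rho\ \text{is bounded and }\pa_\ze u_0\ \text{is tangentially analytic}.
\end{align}
For a homogeneous fluid, both assumptions hold with $h_0=\eta_0-b$ whenever $b<\eta_0$ are analytic and the initial velocity is analytic on $\overline{\Omega_0}$. There is no smallness or compatibility condition, and $u_0$ need not vanish at the bottom.

We let the surfaces move with the fluid and write them as
\begin{align}\label{Phi}
y=\Phi(t,x,\ze)=b(x)+\int_0^\ze h(t,x,\ze')\,d\ze',\qquad\text{so that}\quad\eta=\Phi|_{\ze=1}.
\end{align}
In the main result, $u$ and $v$ are regarded as functions of $(t,x,\ze)$. Solutions are understood in the variational sense, see Definition \ref{def:sol}.

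\begin{theorem}\label{thm:main}
Assume \eqref{H1}. There are $T>0$ and constants $C,C_\al$, all independent of $(\e,\de)\in[0,1]^2$, such that the following holds. The system \eqref{NS}, read as above when $\e\de=0$, has a unique analytic solution $\mathcal U^{\e,\de}=(h,u,v)$ on $[0,T]$. For $0<t\le T$ it satisfies $h\ge c_0/2$ and
\begin{align}
&\|\pa_x^\al(h,u,v)\|_{L^\infty}+\e\sqrt t\,\|\pa_x^\al\pa_\ze(u,v)\|_{L^\infty}\le C^{|\al|+1}|\al|!,\label{main1}\\
&\|\pa_x^\al(\mathcal U^{\e,\de}-\mathcal U^{\e,0})\|_{L^\infty}\le C_\al\,\de^2.\label{main2}
\end{align}
If \eqref{H2} holds as well and $\e>0$, then $\|\pa_\ze u\|_{L^1}\le C$ and
\begin{align}\label{main3}
\|\pa_x^\al(\mathcal U^{\e,\de}-\mathcal U^{0,\de})\|_{L^p_\ze L^\infty_x}\le C_\al\,(\e\sqrt t)^{1/p},\qquad1\le p<\infty.
\end{align}
\end{theorem}

\begin{corollary}\label{cor:SV}
Let $\rho=\mu=1$, and let $b<\eta_0$ and $u_0$ be analytic functions of $x$. Let $(\eta^{S},u^{S})$ solve \eqref{SV} with data $(\eta_0,u_0)$. Then for all $\e,\de\in(0,1]$ and $t\le T$,
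\[
\|\eta^{\e,\de}-\eta^{S}\|_{L^\infty(\T^n)}+\|u^{\e,\de}-u^{S}\|_{L^1(\Omega_t)}\le C(\e+\de^2),\qquad
\|u^{\e,\de}-u^{S}\|_{L^2(\Omega_t)}\le C(\e^{1/2}+\de^2).
\]
\end{corollary}

\begin{remark}
The rate \eqref{main3} is optimal when $u_0$ slips at the bottom, see Remark \ref{rem:sharp}. For sheared or stratified data the theorem justifies the Benney equations and their stratified version. For such data a strong regularity assumption is to be expected, because of the instabilities found in \cite{Gre,Ren}. We do not treat surface tension or vanishing depth, and uniqueness is proved only in the class of Definition \ref{def:sol}.
\end{remark}

\subsection{Sketch of the proof}
Our starting point is an idea of Wang, Wang and Zhang \cite{WWZ}. The error around a compressible boundary layer $u^p(y/\e)$ obeys a system of the type
\[
\pa_t\rho^R+\pa_xu^R+\pa_yv^R=\cdots,\qquad\pa_tu^R+v^R\pa_yu^p=\cdots.
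\]
They use the density equation to write $v^R$ as a time derivative plus a tangential derivative, and they integrate by parts in time. This amounts to the identity
\[
\pa_t\Big(u^R-\pa_yu^p\int_0^y\rho^R\Big)=\pa_yu^p\int_0^y\pa_xu^R+\cdots.
\]
Only a tangential derivative is lost, and no analyticity in time is needed. We use this idea twice, although we use none of the estimates of \cite{WWZ}.\smallskip

\underline{$\bullet$ The term $v\pa_yu$.} Our fluid is incompressible, but the thickness $h$ in \eqref{Phi} obeys the density equation $\pa_th+\na\cdot(hu)=0$, and $v$ is the time derivative of $\int_0^\ze h$ plus a tangential term. The unknown $u(t,x,\Phi)$ has the linearization $u^R+\pa_yu^p\int_0^\ze h^R$, so it is a nonlinear counterpart of the corrected unknown above. Its equation contains no vertical transport. These coordinates were used by Zakharov \cite{Zak} for the Benney equations, and they are the isopycnal coordinates of \cite{BD}. For the Euler equations, the persistence of partial analyticity in Lagrangian variables was observed in \cite{CKV}, and moving foliations are used for thin vortex layers in \cite{EFM}.\smallskip

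\underline{$\bullet$ The pressure.} The divergence constraint now depends on the solution. We build an explicit operator $L=L(h,\de\na\Phi)$ of order zero which maps a fixed space onto the solenoidal fields, uniformly in $\de$. Testing with $L\phi$ removes the pressure. We then integrate by parts in time. The derivative falls on $L$, and the density equation turns $\pa_tL$ into a term with one tangential derivative. With $U=Lm$, the system takes the schematic form
\begin{align}\label{toy}
\pa_th=\pa_x(\cdots),\qquad\pa_t\big(\sa(h)m\big)-\e^2\pa_\ze\big(\scc(h)\pa_\ze m\big)=\pa_x(\cdots).
\end{align}
The derivative $\pa_x$ is recovered by shrinking the analytic radius, as in the abstract Cauchy-Kowalevski theorem \cite{Nis}.\smallskip

\underline{$\bullet$ The viscous term.} The function $h$ has its own boundary layer, so we must not differentiate it in $\ze$. We freeze the coefficients in \eqref{toy} at $t=0$ and keep the errors in the form $\pa_tF+\e\pa_\ze G$. We then estimate $m$ in $C^{3/4}_tL^\infty$ and $\e\pa_\ze m$ in $C^{1/4}_tL^\infty$, with weights at $t=0$, by the same norms of $F$ and $G$. Maximal regularity in weighted H\"older spaces is classical \cite{Lun}, and so is its use in Lagrangian variables with rough coefficients, see \cite{DM} for the $L^p$ version. What we need is uniformity in $(\e,\de)$. It comes from a tangential energy estimate, followed by a weighted energy estimate on each vertical line.\smallskip

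One contraction then gives the solution for all $(\e,\de)$. Both limits follow by inserting approximate solutions into this contraction.

\subsection{Organization and notations}
Section 2 contains the functional spaces. The reduced system is derived in section 3. Its linear part is estimated in sections 4 and 5, and section 6 proves the main results. Two auxiliary lemmas are proved in the appendix.

Constants never depend on $\e,\de$. We write $w=(w',w_d)$ for $w\in\mathbb C^d$, and $\ip\cdot\cdot$ for the inner product of $L^2(Q)$. A star on an operator denotes its adjoint. We set
\[
D=(\de\na,\pa_\ze),\qquad(D\phi)_{ji}=D_j\phi_i,\qquad Jg=\int_0^\ze g\,d\ze',\qquad\I g=\int_0^tg\,ds.
\]
If $\e>0$, then $V=\{\phi\in L^2(Q)^d:D\phi\in L^2,\ \phi|_{\ze=0}=0\}$, and $\phi=J\pa_\ze\phi$ on $V$. If $\e=0$, then $V=L^2(Q)^d$, and terms with a factor $\e$ and statements about $D\phi$ are to be omitted.

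\section{Analytic functional spaces and some technical lemmas}

\subsection{Analytic functional spaces}
Let $\mathcal H^s=L^2((0,1);H^s(\T^n))$ and $B=\mathcal H^4\cap L^\infty(Q)$, with the sum of the two norms. For $g\in L^2$ we also use the weaker norm
\[
\|g\|_*=\sup\{|\ip gf|:\|f\|_B\le1\}\le\|g\|_{L^1}.
\]
Moser's inequality in $x$ and duality give
\begin{align}\label{alg}
\|fg\|_B\le C\|f\|_B\|g\|_B,\qquad\|fg\|_*\le C\|f\|_B\|g\|_*.
\end{align}
Testing with $e^{ik\cdot x}\theta(\ze)$, $|\theta|\le1$, we see that the Fourier coefficients of $g$ satisfy $\|\hat g_k\|_{L^1}\le C(1+|k|)^4\|g\|_*$. Hence
\begin{align}\label{star}
\|g\|_{L^1_\ze L^\infty_x}\le C\max_{|\al|\le7}\|\pa_x^\al g\|_*.
\end{align}

For a function on $(0,t]$ with values in a normed space $E$, and $\gamma\in\{0,\frac12\}$, put
\[
|g|_{\gamma,t}=\sup_{0<s\le t}s^\gamma\|g(s)\|_E+\sup_{0<s'<s\le t}(s')^{\gamma}\frac{\|g(s)-g(s')\|_E}{(1-s'/s)^{3/4-\gamma}}.
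\]
Given $r_0\in(0,1]$, $\la\ge1$ and $0<T\le1/\la$, let $r(t)=r_0e^{-\la t}$ and
\[
[g]_{\gamma,k}=\sup_{0<t\le T}r(t)^k\max_{|\al|=k}|\pa_x^\al g|_{\gamma,t}.
\]
The analytic norms are
\[
\|g\|_{X(E)}=\sum_{k\ge0}\frac{[g]_{0,k}}{k!},\qquad
\|g\|_{Y(E)}=\sum_{k\ge0}\frac{[g]_{1/2,k}}{k!},\qquad
\|g\|_{Z(E)}=\sum_{k\ge0}\frac{[g]_{0,k}}{(k+1)!}.
\]
We write $X,Y,Z$ for the Banach spaces obtained with $E=B$, and $X_*,Y_*,Z_*$ when the norm is $\|\cdot\|_*$. These norms decrease when $r_0$ or $T$ decreases, or $\la$ increases, and $\|g\|_{Y(E)}\le\sqrt T\|g\|_{X(E)}$. A tangentially analytic function belongs to $X$ if $r_0$ is small. Every $\pa_x^\al$ is bounded from the spaces with radius $r_0$ to those with radius $r_0/2$.

\subsection{Some useful lemmas}

\begin{lemma}\label{lem:prod}
For $\mathcal W\in\{X,Y,Z\}$, with an absolute constant $C$,
\[
\|fg\|_{\mathcal W}\le C\|f\|_X\|g\|_{\mathcal W},\qquad
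\|fg\|_{\mathcal W_*}\le C\min\big\{\|f\|_X\|g\|_{\mathcal W_*},\ \|f\|_{X_*}\|g\|_{\mathcal W}\big\}.
\]
\end{lemma}
\begin{proof}
Write $(fg)(s)-(fg)(s')=f(s)(g(s)-g(s'))+(f(s)-f(s'))g(s')$. By \eqref{alg}, $|fg|_{\gamma,t}\le C|f|_{0,t}|g|_{\gamma,t}$ for each of the three choices of norms. Leibniz' formula gives
\[
\frac{[fg]_{\gamma,k}}{k!}\le C\sum_{j\le k}\frac{[f]_{0,j}}{j!}\,\frac{[g]_{\gamma,k-j}}{(k-j)!}.
\]
We sum over $k$. For $Z$ we also use $1/(k+1)\le1/(k-j+1)$.
\end{proof}

The next lemma recovers one tangential derivative by an integration in time.

\begin{lemma}\label{lem:CK}
We have $\|\na g\|_{Z(E)}\le Cr_0^{-1}\|g\|_{X(E)}$ and $\|\I g\|_{X(E)}\le4\la^{-1}\|g\|_{Z(E)}$.
\end{lemma}
\begin{proof}
The first bound follows from $r(t)\ge r_0/e$. For $0<\theta<1$,
\[
\I g(s)-\I g(\theta s)=\int_0^s\big(g(\sigma)-\theta g(\theta\sigma)\big)d\sigma,
\]
so that $|\I g|_{0,t}\le2\int_0^t|g|_{0,s}ds$. Therefore
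\[
[\I g]_{0,k}\le2[g]_{0,k}\sup_{t\le1/\la}\int_0^te^{-\la k(t-s)}ds\le\frac{4[g]_{0,k}}{\la(k+1)}.\qedhere
\]
\end{proof}

Let $\Lambda=\de(-\Delta_x)^{1/2}$ and $Kg=\int_0^\ze e^{-(\ze-\ze')\Lambda}g(\ze')d\ze'$. Thus $\pa_\ze K=1-\Lambda K$ and $Kg|_{\ze=0}=0$.

\begin{lemma}\label{lem:K}
The operators $J$, $\Lambda K$, $\de\na K$ and their adjoints commute with $\pa_x$. Uniformly in $\de$, they are bounded on $\mathcal H^s$, from $\mathcal H^4$ to $B$, and for the norm $\|\cdot\|_*$. Moreover $J$ and $J^*$ map $\mathcal H^s$ to $L^\infty_\ze H^s_x$, which embeds in $L^\infty$ if $s\ge2$.
\end{lemma}
\begin{proof}
On the $k$-th Fourier mode, each operator is a convolution in $\ze$ with a kernel of $L^1$ norm at most $1$. The kernel is bounded by $1$ for $J,J^*$ and by $|k|$ for the others. This gives the bounds on $\mathcal H^s$, the last assertion, and a bound from $\mathcal H^4$ to $L^\infty_\ze H^3_x\subset L^\infty$. The bound for $\|\cdot\|_*$ follows by duality.
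\end{proof}

Finally we need a multiplier lemma in time. It is of classical type, and a proof is given in the appendix. Let $\Sigma=\{z\in\mathbb C:|z|\ge1,\ |\arg z|\le3\pi/4\}$.

\begin{lemma}\label{lem:time}
Let $E$ be a Banach space, $\gamma,\gamma'\in\{0,\frac12\}$ and $a=\gamma'-\gamma$. Let $\mathfrak m:\Sigma\to\mathcal L(E)$ be continuous, holomorphic in the interior, and such that $\|\mathfrak m(z)\|\le C|z|^a$. Let $\mathcal K$ be the inverse Laplace transform of $\mathfrak m(z)/z$, and set
\[
\mathfrak m(\pa_t)g=\frac d{dt}\int_0^t\mathcal K(t-s)g(s)\,ds.
\]
Then $|\mathfrak m(\pa_t)g|_{\gamma',t}\le C|g|_{\gamma,t}$ for $t\le1$. If the bound on $\mathfrak m$ also holds for a weaker norm on $E$, so does the conclusion.
\end{lemma}

\section{Material coordinates and reduced system}

\subsection{Material coordinates}
Write $p=P+\de q$ with $P$ as in \eqref{Hyd}. Then $\de^{-1}(\na_\de p+\rho e_d)=(\na P,0)+\na_\de q$, and $P=0$ on the surface. The momentum equation and the stress condition have the usual variational form
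\begin{align}\label{weakE}
\frac d{dt}\int_{\Omega_t}\rho U\cdot\varphi=\int_{\Omega_t}\Big(\rho U\cdot(\pa_t+u\cdot\na+v\pa_y)\varphi-\na P\cdot\varphi'-\frac{\e^2\mu}2\,\mathbb SU:\mathbb S\varphi\Big).
\end{align}
Here $\na_\de\cdot\varphi=0$, and on the bottom $\varphi_d=\de\na b\cdot\varphi'$ and $\e\varphi=0$. For $\e=0$ this is the weak form of the Euler equations with $p=0$ on the surface. For $\de=0$ we have $\varphi_d=0$, and it is the weak form of \eqref{Hyd}.

We change variables by \eqref{Phi}. The surfaces are material if $v=\pa_t\Phi+u\cdot\na\Phi$. In that case the material derivative becomes $\pa_t+u\cdot\na$, and $\rho,\mu$ are the given functions of $\ze$. Incompressibility and the kinematic conditions read
\begin{align}\label{mass}
\pa_th+\na\cdot(hu)=0,\qquad v=\mathcal Du,\qquad\text{where}\quad\mathcal D\psi=\na\Phi\cdot\psi-J\na\cdot(h\psi).
\end{align}
The volume element is $h\,dx\,d\ze$ and $\na_\de$ becomes $h^{-1}A^TD$, where
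\begin{align}\label{A}
A=\begin{pmatrix}h\,\mathrm{Id}&0\\-\beta^T&1\end{pmatrix},\qquad\beta=\de\na\Phi.
\end{align}
We define
\begin{align}
&\mathcal CM=\mu h^{-1}A(A^TM+M^TA)\quad\text{for $d\times d$ matrices }M,\label{C}\\
&f=-\sum_{i=1}^n\pa_{x_i}(\rho hu_iU)-h\big(\na J^*(\rho h)+\rho\na(b+Jh),\,0\big).\label{f}
\end{align}
The tensor $\mathcal C$ is symmetric, and $\mathcal CM:\overline M=\frac\mu{2h}|A^TM+M^TA|^2$. An index $0$ denotes the value for the initial data. Since $P=J^*(\rho h)$, the identity \eqref{weakE} becomes
\begin{align}\label{weak}
\ip{\rho hU}{\varphi}(t)-\ip{\rho h_0U_0}{\varphi(0)}+\e^2\int_0^t\ip{\mathcal CDU}{D\varphi}ds=\int_0^t\big(\ip{\rho hU}{\pa_t\varphi}+\ip f\varphi\big)ds.
\end{align}

\begin{definition}\label{def:sol}
An analytic solution on $[0,T]$ is a triple $(h,u,v)$ with the following properties.
\begin{enumerate}
\item $\inf h>0$, $\e u|_{\ze=0}=0$, and, with $E=B$, for some $C$ and all $\al$,
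\[
|\pa_x^\al(h,u)|_{0,T}+|\e\pa_x^\al\pa_\ze u|_{1/2,T}\le C^{|\al|+1}|\al|!.
\]
\item \eqref{mass} holds and $h(0)=h_0$.
\item \eqref{weak} holds with $U=(u,\de v)$, for all $t\in(0,T]$ and all Lipschitz $\varphi:[0,T]\to V$ such that $\varphi_d=\de\mathcal D\varphi'$.
\end{enumerate}
\end{definition}

For such a solution the change of variables is bi-Lipschitz, and $h,\na\Phi$ are Lipschitz in $t$. Smooth test fields in \eqref{weakE} thus give admissible fields in \eqref{weak}, and we recover \eqref{weakE}. The free surface is analytic in $x$, and for $\e,t>0$ the velocity is Lipschitz in space.

\subsection{Solenoidal fields}
For a vector field $w$ and a scalar $g$, set
\[
\ell w=w_d+K(\de\na\cdot w'-\Lambda w_d),\qquad\mathcal Eg=(-\de\na Kg,\ g+\Lambda Kg),\qquad\Pi=\mathcal E\ell,\qquad\wt\Pi=D\mathcal EK.
\]
Since $\pa_\ze K=1-\Lambda K$, the entries of $\Pi$ and $\wt\Pi$ are polynomials in $\Lambda K$ and $\de\na K$, so Lemma \ref{lem:K} bounds them on $L^2$, on $B$ and for $\|\cdot\|_*$. The operator $\mathcal EK$ is an explicit substitute for Bogovskii's right inverse of the divergence.

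\begin{lemma}\label{lem:Pi}
We have $\Pi^2=\Pi$, and $\Pi w=0$ if and only if $w_d=-\de J\na\cdot w'$. If $w,D\cdot w\in L^2$ and $w_d|_{\ze=0}=0$, then $\Pi w\in V$ and $D\Pi w=\wt\Pi(D\cdot w)$.
\end{lemma}
\begin{proof}
We argue on each Fourier mode. First,
\[
\ell\mathcal Eg=g+\Lambda Kg+K(\Lambda^2Kg-\Lambda g-\Lambda^2Kg)=g.
\]
Hence $\Pi^2=\Pi$ and $\ker\Pi=\ker\ell$. Next, $(\pa_\ze+\Lambda)\ell w=D\cdot w$, and $\ell w-w_d$ vanishes at $\ze=0$. This identifies the kernel. It also shows that $\ell w=K(D\cdot w)$ if $w_d|_{\ze=0}=0$, which gives the last assertion.
\end{proof}

Let $V_\sigma=V\cap\ker\Pi$. This space does not depend on the solution and is invariant under translations in $x$. For $\phi\in V$ we have $D(A_0^{-1}\phi)=\wt L_0D\phi$, where
\begin{align}\label{L0}
(\wt L_0M)_{ji}=\sum_l\Big((A_0^{-1})_{il}M_{jl}+\big(D_j(A_0^{-1})_{il}\big)JM_{dl}\Big).
\end{align}
By \eqref{H1} the coefficients are tangentially analytic, uniformly in $\de$. For any $(h,\beta)$ close to $(h_0,\beta_0)$ in $L^\infty$, define $A$ by the first formula in \eqref{A}. Put $A_1=A-A_0$, $\wt A_1M=A_1:M$, and
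\begin{align}\label{L}
L=(A_0+\Pi A_1)^{-1}=\sum_{j\ge0}(-A_0^{-1}\Pi A_1)^jA_0^{-1},\qquad\wt L=\sum_{j\ge0}(-\wt L_0\wt\Pi\wt A_1)^j\wt L_0.
\end{align}\begin{lemma}\label{lem:L}
If $\|A_1\|_{L^\infty}$ is small, then $\Pi AL=\Pi$. If in addition $h$ is tangentially analytic and $\beta=\de\na\Phi$, then $L$ is an isomorphism from $V_\sigma$ onto $\{\varphi\in V:\varphi_d=\de\mathcal D\varphi'\}$, and $DL=\wt LD$ on $V$.
\end{lemma}
\begin{proof}
From $\Pi^2=\Pi$ we get $\Pi L^{-1}=\Pi A$. If $\beta=\de\na\Phi$, then $\pa_\ze\beta=\de\na h$, and likewise at $t=0$. Hence $D\cdot(A_1\varphi)=\wt A_1D\varphi$ for $\varphi\in V$. Also $(A_1\varphi)_d=(\beta_0-\beta)\cdot\varphi'$ vanishes at $\ze=0$. By Lemma \ref{lem:Pi}, $\Pi A_1$ acts on $V$ with norm at most $C\|A_1\|_{L^\infty}$, and $D\Pi A_1=\wt\Pi\wt A_1D$. So the series for $L$ converges in $\mathcal L(V)$, and $DL=\wt LD$. Finally, $\Pi A\varphi=0$ means exactly that $\varphi_d=\de\mathcal D\varphi'$.
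\end{proof}

\subsection{Reduced system}
We take $W=(h,\beta,m,M)$ as the unknown, where $m$ is a vector and $M$ a matrix. Put $U=Lm$ and $u=U'$, define $\mathcal C$ and $f$ by \eqref{C} and \eqref{f}, and set
\begin{align*}
&\dot h=-\na\cdot(hu),\qquad\dot\beta=\na(AU)_d,\qquad\dot A=\begin{pmatrix}\dot h\,\mathrm{Id}&0\\-\dot\beta^T&0\end{pmatrix},\qquad m_0=A_0U_0,\\
&\sa=L^*\rho hL,\qquad\scc=\wt L^*\mathcal C\wt L,\qquad\mathcal N=L^*\big(f-\dot A^T\Pi^*\sa m\big).
\end{align*}
The reduced system is
\begin{align}
&h=h_0+\I\dot h,\qquad\beta=\beta_0+\I\dot\beta,\label{R1}\\
&\left\{\begin{aligned}&m(t)\in V_\sigma,\qquad M=\e Dm,\\
&\ip{\sa_0m}\phi+\e\ip{\I\scc_0M}{D\phi}=\ip F\phi+\e\ip{\I G}{D\phi}\quad\text{for all }\phi\in V_\sigma,\end{aligned}\right.\label{R2}\\
&F=\sa_0m_0+(\sa_0-\sa)m+\I\mathcal N,\qquad G=(\scc_0-\scc)M.\label{R3}
\end{align}

\begin{lemma}\label{lem:equiv}
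As long as $\|A_1\|_{L^\infty}$ is small, analytic solutions correspond exactly to solutions of \eqref{R1}--\eqref{R3} with $(h,\beta,m)\in X$ and $M\in Y$ for some radius. The correspondence is $\beta=\de\na\Phi$, $Lm=(u,\de v)$.
\end{lemma}
\begin{proof}
If $\Pi m=0$, then $\Pi AU=0$, that is, $(AU)_d=\de J\dot h$. Thus \eqref{R1} is equivalent to the density equation in \eqref{mass} together with $\beta=\de\na\Phi$, and then $U_d=\de\mathcal Du$. The regularity requirements agree, after reducing the radius, by Lemmas \ref{lem:prod}, \ref{lem:K}, \ref{lem:L} and the identity
\begin{align}\label{dD}
\pa_\ze\mathcal D\psi=\na\Phi\cdot\pa_\ze\psi-h\na\cdot\psi.
\end{align}

By Lemma \ref{lem:L}, the admissible test fields are $\varphi=L\phi$, with $\phi:[0,T]\to V_\sigma$ Lipschitz. By the product rule it suffices to test with $\phi$ independent of $t$. The time derivative in \eqref{weak} then falls on $L$, and \eqref{R1} gives
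\[
\pa_t\varphi=-L\Pi\dot AL\phi,\qquad\ip{\rho hU}{\pa_t\varphi}+\ip f\varphi=\ip{\mathcal N}\phi.
\]
So \eqref{weak} reads $\ip{\sa m}\phi+\e\ip{\I\scc M}{D\phi}=\ip{\sa_0m_0+\I\mathcal N}\phi$, which is \eqref{R2}--\eqref{R3}.
\end{proof}

Each term of $\dot h,\dot\beta,\mathcal N$ contains one tangential derivative, no normal derivative and no negative power of $\e$ or $\de$. The right-hand sides of \eqref{R1} and \eqref{R3}, as functions of $W$, do not depend on $\e$.

\section{Tangential energy estimates}
In this section and the next, $F$ and $G$ are given and we solve the linear problem \eqref{R2}. We begin with a Korn inequality which is uniform in the aspect ratio.

\begin{lemma}\label{lem:Korn}
There is $c>0$ such that $\ip{\scc_0D\phi}{D\phi}\ge c\|D\phi\|_{L^2}^2$ for all $\phi\in V$ and $\de\in[0,1]$.
\end{lemma}
\begin{proof}
We use Korn's inequality \cite[Chapter I]{OSY}: in a bounded Lipschitz domain, the $L^2$ norm of the symmetric gradient controls the $H^1$ norm of the fields that vanish on a given open part of the boundary.

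For $(x_0,\de)\in\T^n\times[0,1]$, apply it in the image of the cube $(0,1)^d$ under the map $(x,\ze)\mapsto(x,\Phi_0(x_0+\de x,\ze))$. Pulling back to the cube, we find that the form
\[
w\mapsto\int_{(0,1)^d}\big|A_0^T\na_{x,\ze}w+(\na_{x,\ze}w)^TA_0\big|^2,\qquad A_0=A_0(x_0+\de x,\ze),
\]
is coercive on $\{w\in H^1:w|_{\ze=0}=0\}$. Its coefficients depend continuously in $L^\infty$ on $(x_0,\de)$, which ranges over a compact set. So the coercivity is uniform.

Let $\varphi\in V$ be smooth in $x$. Take $w(x,\ze)=\varphi(x_0+\de x,\ze)$ and integrate in $x_0$. This gives $\ip{\mathcal C_0D\varphi}{D\varphi}\ge c\|D\varphi\|_{L^2}^2$, which extends to $V$ by density. For $\varphi=A_0^{-1}\phi$, Poincar\'e's inequality gives $\|D\phi\|_{L^2}\le C\|D\varphi\|_{L^2}$, and the lemma follows.
\end{proof}

The Laplace transform of \eqref{R2} is the following problem: find $m\in V_\sigma$ such that, with $M=\e Dm$,
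\begin{align}\label{res}
z\ip{\sa_0m-F}\phi+\e\ip{\scc_0M-G}{D\phi}=0\qquad\text{for all }\phi\in V_\sigma.
\end{align}

\begin{proposition}\label{pro:tan}
For $z\in\Sigma$ and $F,G\in L^2$, the problem \eqref{res} has a unique solution. For $E=\mathcal H^s$, $s=0,1,2,\dots$,
\begin{align}\label{resest}
\|m\|_E+|z|^{-1/2}\|M\|_E\le C_E\big(\|F\|_E+|z|^{-1/2}\|G\|_E\big).
\end{align}
\end{proposition}
\begin{proof}
Dividing \eqref{res} by $|z|$ replaces $(z,\e,M,G)$ by $(z/|z|,\e|z|^{-1/2},M|z|^{-1/2},G|z|^{-1/2})$. So we may assume $|z|=1$. The matrix $\sa_0=\rho h_0A_0^{-T}A_0^{-1}$ is uniformly positive. Moreover
\begin{align}\label{sector}
|z\xi_1+\xi_2|\ge\cos(3\pi/8)\,(\xi_1+\xi_2)\qquad\text{for }\xi_1,\xi_2\ge0.
\end{align}
By Lemma \ref{lem:Korn}, the form in \eqref{res} is uniformly coercive for the norm $\|\phi\|_{L^2}+\|\e D\phi\|_{L^2}$. The Lax-Milgram lemma gives the case $s=0$.

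Since $V_\sigma$ is translation invariant, difference quotients show that $\pa_x^\al(m,M)$ solves \eqref{res} with the data
\begin{align}\label{comm}
\pa_x^\al F-[\pa_x^\al,\sa_0]m,\qquad\pa_x^\al G-[\pa_x^\al,\scc_0]M.
\end{align}
The commutators contain fewer than $|\al|$ derivatives of $(m,M)$. We conclude by induction on $s$.
\end{proof}

\section{Normal energy estimates}

\subsection{Estimate on a vertical line}
The $L^\infty$ bound is allowed to lose tangential derivatives. This reduces it to an ordinary differential equation in $\ze$.

\begin{lemma}\label{lem:1D}
Let $\mathsf p,\mathsf k$ be measurable real symmetric matrices on $(0,1)$, with eigenvalues in $[c,c^{-1}]$. Let $0<\e\le1$, $z\in\Sigma$ and $|z|=1$. Suppose that $w\in H^1(0,1)$, $w(0)=0$, and
\begin{align}\label{1D}
\int_0^1(z\mathsf pw-F_1)\cdot\overline\psi+\e(\e\mathsf k\pa_\ze w-G_1)\cdot\pa_\ze\overline\psi\ d\ze=0
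\end{align}
for all $\psi\in H^1(0,1)$ with $\psi(0)=0$. Then
\[
\|w\|_{L^\infty}+\|\e\pa_\ze w\|_{L^\infty}\le C(c)N,\qquad N=\|F_1\|_{L^\infty}+\|G_1\|_{L^\infty}.
\]
\end{lemma}
\begin{proof}
Fix $\ze_*\in[0,1]$ and $\sigma\in(0,1]$. Put
\[
\omega=e^{-\sigma|\ze-\ze_*|/\e},\qquad\mathcal G=\int_0^1\omega\big(|w|^2+|\e\pa_\ze w|^2\big)d\ze.
\]
Then $|\e\pa_\ze\omega|\le\sigma\omega$ and $\int\omega\le2\e/\sigma$. Taking $\psi=\omega w$ and using \eqref{sector}, we obtain
\[
\mathcal G\le C\sigma\mathcal G+CN(\e/\sigma)^{1/2}\mathcal G^{1/2}.
\]
For a fixed small $\sigma$ this gives $\mathcal G\le C\e N^2$.

The flux $j=\e\mathsf k\pa_\ze w-G_1$ satisfies $\e\pa_\ze j=z\mathsf pw-F_1$. Let $I\subset[0,1]$ be an interval of length $\e$ containing $\ze_*$. For $g=w$ and $g=j$,
\[
|g(\ze_*)|^2\le\frac2\e\int_I\big(|g|^2+|\e\pa_\ze g|^2\big)d\ze\le CN^2.
\]
Since $\e\pa_\ze w=\mathsf k^{-1}(j+G_1)$, the proof is complete.
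\end{proof}

\begin{proposition}\label{pro:normal}
The estimate \eqref{resest} also holds for $E=B$ and for the norm $\|\cdot\|_*$.
\end{proposition}
\begin{proof}
Again let $|z|=1$. Put $N=\|F\|_B+\|G\|_B$, $\mathfrak f=z(\sa_0m-F)$ and $\mathfrak g=\scc_0M-G$. By Proposition \ref{pro:tan}, the $\mathcal H^4$ norms of $m,M,\mathfrak f,\mathfrak g$ are at most $CN$. We write $\equiv$ for equality up to a term whose $L^\infty$ norm is at most $CN$. By Lemma \ref{lem:K}, $J$ or $J^*$ applied to at most two tangential derivatives of these four functions is $\equiv0$.

Let $\psi$ be a smooth $\mathbb C^n$-valued function vanishing at $\ze=0$. Then $\phi=(\psi,-\de J\na\cdot\psi)$ belongs to $V_\sigma$, and
\[
D\phi=e_d\otimes(\pa_\ze\psi,0)+\mathcal O\psi,
\]
where the entries of $\mathcal O\psi$ are $\de\na\psi$, $-\de\na\cdot\psi$ and $-\de^2J\na\na\cdot\psi$. The same formulas hold for $m$ and $m'$. Since $\e m'=J(\e\pa_\ze m')$, we get
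\begin{align}\label{equiv}
m_d\equiv0,\qquad M\equiv e_d\otimes(\e\pa_\ze m',0).
\end{align}
Insert $\phi$ in \eqref{res} and use $\psi=J\pa_\ze\psi$. With $\mathfrak g'=(\mathfrak g_{di})_{i\le n}$, we find
\begin{align}\label{line}
\ip{\mathfrak f'+\de\na J^*\mathfrak f_d}\psi+\e\ip{\mathfrak g'+J^*\mathcal O^*\mathfrak g}{\pa_\ze\psi}=0.
\end{align}

\underline{The first term.} Let $\mathsf p$ be the upper left $n\times n$ block of $\sa_0$. By \eqref{equiv},
\[
\mathfrak f'+\de\na J^*\mathfrak f_d\equiv z\mathsf pm'.
\]

\underline{The second term.} By \eqref{L0}, $\scc_0=\wt L_0^*\mathcal C_0\wt L_0$ is the multiplication operator $M\mapsto\big(\mathcal C_0(MA_0^{-T})\big)A_0^{-1}$ plus terms containing $J$ or $J^*$. The latter map $\mathcal H^4$ to $L^\infty$. By \eqref{equiv},
\[
\mathfrak g'+J^*\mathcal O^*\mathfrak g\equiv\e\mathsf k\pa_\ze m'.
\]
Here $\mathsf k$ is the real symmetric matrix given by
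\[
\mathsf k\xi\cdot\xi=\frac\mu{2h_0}|\mathbf n\otimes\tau+\tau\otimes\mathbf n|^2\ge\frac\mu{h_0}|\mathbf n|^2|\tau|^2\ge c|\xi|^2,\qquad\mathbf n=A_0^Te_d,\quad\tau=A_0^{-1}(\xi,0).
\]

No tangential derivative of $\psi$ occurs in \eqref{line}. Hence, for almost every $x$, the function $w=m'(x,\cdot)$ satisfies \eqref{1D} with $|F_1|+|G_1|\le CN$. Lemma \ref{lem:1D} and \eqref{equiv} give $\|(m,M)\|_{L^\infty}\le CN$. If $\e=0$, then \eqref{line} says directly that $\mathsf pm'\equiv0$.

Finally, $\sa_0$ and $\scc_0$ are self-adjoint. So the adjoint of the map $(zF,G)\mapsto(m,M)$ is the same map with $\bar z$ in place of $z$. The bound for $\|\cdot\|_*$ follows by duality.
\end{proof}

\subsection{The linear evolution problem}

\begin{proposition}\label{pro:lin}
There is $r_*>0$ such that the following holds for $r_0\le r_*$. For $F\in X(L^2)$ and $G\in Y(L^2)$, the problem \eqref{R2} has a unique solution $(m,M)=\mathbf S^\e(F,G)$ in $X(L^2)\times Y(L^2)$. It satisfies
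\[
\|m\|_X+\|M\|_Y\le C\big(\|F\|_X+\|G\|_Y\big),\qquad
\|m\|_{X_*}+\|M\|_{Y_*}\le C\big(\|F\|_{X_*}+\|G\|_{Y_*}\big),
\]
whenever the right-hand side is finite. The constant is independent of $r_0,\la,T,\e,\de$.
\end{proposition}
\begin{proof}
If $F=G=0$, test \eqref{R2} with $w=\I m$. This gives $\frac d{dt}\ip{\sa_0w}w\le0$, and uniqueness follows.

Let $\mathfrak m(z):(F,G)\mapsto(m,M)$ be the solution operator of \eqref{res}. By \eqref{resest} and the resolvent identity, it is holomorphic with values in the bounded operators on $\mathcal H^s$ or on $B$. Its blocks $F\mapsto m$, $F\mapsto M$, $G\mapsto m$, $G\mapsto M$ are bounded by $C|z|^a$ with $a=0,\frac12,-\frac12,0$ respectively.

Set $(m,M)=\mathfrak m(\pa_t)(F,G)$. This pair takes values in the closed subspace $\{(\phi,\e D\phi):\phi\in V_\sigma\}$ of $L^2\times L^2$, because $\mathfrak m(z)$ does. Extend $F,G$ by zero for $t>T$. By \eqref{res}, the time integrals of the two sides of \eqref{R2} have the same Laplace transform, so \eqref{R2} holds. Lemma \ref{lem:time} gives
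\begin{align}\label{base}
|m|_{0,t}+|M|_{1/2,t}\le C\big(|F|_{0,t}+|G|_{1/2,t}\big),\qquad t\le T,
\end{align}
for $E=\mathcal H^s$, for $E=B$ and for $\|\cdot\|_*$.

In particular $(m,M)$ is smooth in $x$, and $\pa_x^\al(m,M)$ solves \eqref{R2} with the data \eqref{comm}. The operators $\sa_0,\scc_0$ are built from $J,J^*$ and tangentially analytic coefficients. Their $j$-fold commutators with $\pa_x$ therefore have norm at most $C\,C_1^jj!$ on $L^2$, on $B$ and for $\|\cdot\|_*$. For any of these three norms put
\[
x_k=\frac{[m]_{0,k}+[M]_{1/2,k}}{k!},\qquad y_k=\frac{[F]_{0,k}+[G]_{1/2,k}}{k!}.
\]
By uniqueness, \eqref{base} applies to $\pa_x^\al(m,M)$, and Leibniz' formula yields
\[
x_k\le Cy_k+C\sum_{j=1}^k(C_1r_0)^jx_{k-j}.
\]
By induction every $x_k$ is finite. We sum over $k\le k_0$, absorb the last term for $r_0$ small, and let $k_0\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
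We decrease $r_*$ so that the data and the fixed coefficients of section 3 are bounded in $X$, uniformly in $\de$. For real $W=(h,\beta,m,M)$, with $F,G$ given by \eqref{R3}, define
\[
\mathcal T^\e W=\big(h_0+\I\dot h,\ \beta_0+\I\dot\beta,\ \mathbf S^\e(F,G)\big).
\]
We work in the set
\[
\mathbb B_R=\big\{W:\ \|(h-h_0,\beta-\beta_0)\|_X\le\kappa,\quad\|m\|_X+\|M\|_Y\le R\big\}.
\]
For two elements of $\mathbb B_R$, let $\Delta_1$ be the $X$ norm of the difference of $(h,\beta)$, and $\Delta_2$ the $X\times Y$ norm of the difference of $(m,M)$.

\begin{lemma}\label{lem:contr}
There are $\kappa>0$ and $C_0\ge1$ such that the following holds for $r_0\le r_*$, $R\ge2C_0$, $\la\ge\la_0(r_0,R)$ and $T\le1/\la$. The map $\mathcal T^\e$ sends $\mathbb B_R$ into itself, with $\kappa$ improved to $\kappa/2$. It has Lipschitz constant $\frac12$ for the distance
\[
\mathrm d=4C_0R\,\Delta_1+\Delta_2,
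\]
and also for the distance $\mathrm d_*$ defined in the same way with $X_*,Y_*$.
\end{lemma}
\begin{proof}
For $\kappa$ small, Lemmas \ref{lem:prod} and \ref{lem:K} show that the series \eqref{L}, their adjoints and the Neumann series for $1/h$ converge as operators on $X,Y,Z$ and on $X_*,Y_*,Z_*$. They also show that $\sa-\sa_0$ and $\scc-\scc_0$ have norm at most $C\kappa$ on these spaces. Moreover $h\ge c_0/2$. The constants here are independent of $r_0,R,\la$.

Each term of $\dot h,\dot\beta,\mathcal N$ is obtained from one tangential derivative of an element of $X$, by applying such operators and multiplying by elements of $X$. By Lemmas \ref{lem:prod} and \ref{lem:CK}, these terms are bounded in $Z$, and
\[
\|\I(\dot h,\dot\beta,\mathcal N)\|_X\le C_R\la^{-1},
\]
where $C_R$ depends also on $r_0$. Denote the components of $\mathcal T^\e W$ by $\sharp$. Proposition \ref{pro:lin} gives
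\[
\|(h^\sharp-h_0,\beta^\sharp-\beta_0)\|_X\le C_R\la^{-1},\qquad\|m^\sharp\|_X+\|M^\sharp\|_Y\le C_0+C_0\kappa R+C_R\la^{-1}.
\]

For two elements $W$ and $W^\flat$ we use $L-L^\flat=-L\Pi(A-A^\flat)L^\flat$, and the analogous identities for $\wt L$ and $1/h$. Every difference is then a finite sum of terms of the same type as above, in which exactly one factor is a difference of unknowns. Hence
\begin{align}\label{Lip}
\Delta_1^\sharp\le C_R\la^{-1}(\Delta_1+\Delta_2),\qquad
\Delta_2^\sharp\le C_0\kappa\Delta_2+C_0R\Delta_1+C_R\la^{-1}(\Delta_1+\Delta_2).
\end{align}
In Lemma \ref{lem:prod} the star may be put on either factor. Putting it on the factor that contains the difference, we obtain \eqref{Lip} for the starred norms too. It remains to fix $\kappa$ with $C_0\kappa\le\frac14$ and to take $\la$ large.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.} The time $T$ will be decreased finitely many times, always independently of $\e,\de$.\smallskip

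\underline{Existence.} By Lemma \ref{lem:contr}, $\mathcal T^\e$ has a fixed point $W^{\e,\de}\in\mathbb B_R$, with $r_0,R,\la$ independent of $\e,\de$. By Lemma \ref{lem:equiv} it gives an analytic solution. The functions $h$ and $U=Lm$ are bounded in $X$, and $\e DU=\wt LM$ is bounded in $Y$. Together with \eqref{mass} and \eqref{dD}, this proves \eqref{main1}. The contraction property also gives, for every $W\in\mathbb B_R$,
\begin{align}\label{stab}
\mathrm d(W^{\e,\de},W)\le2\,\mathrm d(\mathcal T^\e W,W),\qquad\mathrm d_*(W^{\e,\de},W)\le2\,\mathrm d_*(\mathcal T^\e W,W).
\end{align}
This remains true if we decrease $r_0$, increase $R$, and then increase $\la$ and decrease $T$ as Lemma \ref{lem:contr} requires.\smallskip

\underline{Uniqueness.} Suppose that a second analytic solution agrees with ours on $(0,t_0]$, where $0\le t_0<T$. Form its unknown $W^\flat$, with $m^\flat=(A_0+\Pi A_1^\flat)U^\flat$. Consider the analytic norms on $(0,t_0+1/\la']$ with radius $r'e^{-\la'(t-t_0)_+}$, where $r'$ is small. Both solutions are bounded in these norms, uniformly in $\la'$.

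Lemma \ref{lem:prod} and Proposition \ref{pro:lin} are unchanged. Lemma \ref{lem:CK} holds, with $\la'$ in place of $\la$, for functions vanishing on $(0,t_0]$. By \eqref{R1}, the difference of $(h,\beta)$ has norm $O(1/\la')$. So both solutions lie in some $\mathbb B_{R'}$ for all large $\la'$, and \eqref{Lip} holds for them with $R'$ and $\la'$. For $\la'$ large it forces $W^\flat=W^{\e,\de}$ on $(0,t_0+1/\la']$. By continuity in time, the solutions agree on $(0,T]$.\smallskip

\underline{The shallow water limit.} Let $(h,u,v)=\mathcal U^{\e,0}$ and $\de>0$. We define an approximate solution $W^a=(h,\beta,m^a,M^a)$ by
\[
\beta=\de\na\Phi,\qquad U^a=(u,\de v),\qquad m^a=(A_0+\Pi A_1)U^a,\qquad M^a=\e Dm^a.
\]
It satisfies \eqref{R1} exactly, and $m^a(t)\in V_\sigma$. Moreover
\[
M^a=\e D(A_0U^a)+\wt\Pi\wt A_1(\e DU^a).
\]
We halve $r_0$. By \eqref{dD}, $(m^a,M^a)$ is then bounded in $X\times Y$. After increasing $R$ and then $\la$, we have $W^a\in\mathbb B_R$ by \eqref{R1} and Lemma \ref{lem:CK}.

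Let $\phi\in V_\sigma$ and write $\varphi=L\phi=(\psi,\de\theta)$, where $\theta=\mathcal D\psi$. The field $(\psi,0)$ is admissible for the hydrostatic solution. We subtract the corresponding identity from the defect of $U^a$ in \eqref{weak}. The terms without viscosity leave
\[
\de^2\Big(\ip{\rho hv}\theta(t)-\ip{\rho h_0v_0}{\theta(0)}+\int_0^t\big(\ip{\na\cdot(\rho huv)}\theta-\ip{\rho hv}{\pa_t\theta}\big)ds\Big).
\]
For the viscous term we have, with derivatives taken in the variables $(x,y)$,
\begin{align*}
\tfrac12\mathbb SU^a:\mathbb S\varphi-\pa_yu\cdot\pa_y\psi=\de^2\Big(&\pa_yu\cdot\na\theta+\na v\cdot\pa_y\psi+\de^2\na v\cdot\na\theta\\
&+(\na u+\na u^T):\na\psi+2\pa_yv\,\pa_y\theta\Big).
\end{align*}
By \eqref{dD} and $\psi=J\pa_\ze\psi$, each derivative of $(\psi,\theta)$ here is obtained from $\pa_\ze\psi$ by means of $J$, tangential derivatives, and multiplication by $h^{\pm1}$ and $\na\Phi$. The same is true of $(u,v)$ and $\pa_\ze u$.

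We transpose these operations, as well as $\mathcal D$ and $\pa_t\mathcal D$, onto the hydrostatic solution, replacing $\pa_th$ by $-\na\cdot(hu)$. This costs finitely many tangential derivatives, which the halving of $r_0$ pays for. Now $\psi$, $\pa_t\psi$ and $\pa_\ze\psi$ are components of $L\phi$, $-L\Pi\dot AL\phi$ and $\wt LD\phi$. Hence the defect equals
\[
\de^2\big(\ip{F^a}\phi+\e\ip{\I G^a}{D\phi}\big),\qquad\|F^a\|_X+\|G^a\|_Y\le C.
\]
In other words, $W^a-\mathcal T^\e W^a=\de^2(0,0,\mathbf S^\e(F^a,G^a))$. By Proposition \ref{pro:lin} and \eqref{stab}, $\mathrm d(W^{\e,\de},W^a)\le C\de^2$. Since $U=Lm$ and $v=\mathcal Du$, this proves \eqref{main2}.\smallskip

\underline{The zero-viscosity limit.} Assume \eqref{H2} and let $\e>0$. Write $W^{0,\de}=(h,\beta,m,0)$. For this element $G=0$, and $\ip F\phi=\ip{\sa_0m}\phi$ for all $\phi\in\ker\Pi$. Since \eqref{R1} and \eqref{R3} do not involve $\e$,
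\[
\mathcal T^\e W^{0,\de}=\big(h,\beta,\mathbf S^\e(\sa_0m,0)\big).
\]
We cut $m$ off near the bottom and the interfaces:
\[
\chi(\ze)=\min\Big\{1,\ \min_{j<N_0}\frac{|\ze-\ze_j|}{\e\sqrt T}\Big\},\qquad m^a=\big(\chi m',\,-\de J\na\cdot(\chi m')\big).
\]
Here $\|1-\chi\|_{L^1}\le C\e\sqrt T$ and $\|\pa_\ze\chi\|_{L^1}\le C$. By Lemma \ref{lem:Euler}, the derivative $\pa_\ze m$, taken on each layer, is bounded in $X(L^2)$. Therefore $m^a(t)\in V_\sigma$. After halving $r_0$ once more, $Dm^a\in X(L^2)$ and
\[
\|m^a-m\|_{X(L^1)}\le C\e\sqrt T,\qquad\|\e Dm^a\|_{Y(L^1)}\le\e\sqrt T\|Dm^a\|_{X(L^1)}\le C\e\sqrt T.
\]
Clearly $(m^a,\e Dm^a)=\mathbf S^\e(\sa_0m^a,\scc_0\e Dm^a)$, so that
\[
\mathbf S^\e(\sa_0m,0)-(m,0)=(m^a-m,\ \e Dm^a)-\mathbf S^\e\big(\sa_0(m^a-m),\ \scc_0\e Dm^a\big).
\]
Since $\|\cdot\|_*\le\|\cdot\|_{L^1}$, Proposition \ref{pro:lin} and \eqref{stab} give
\[
\mathrm d_*(W^{\e,\de},W^{0,\de})\le C\e\sqrt T.
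\]
The constants do not depend on $T\le1/\la$, so we may replace $T$ by any smaller $t$. Recalling that $U=Lm$ and $\e DU=\wt LM$, we obtain
\[
\|\pa_x^\al(h^{\e,\de}-h^{0,\de},\,U^{\e,\de}-U^{0,\de})(t)\|_*+\e\sqrt t\,\|\pa_x^\al DU^{\e,\de}(t)\|_*\le C_\al\,\e\sqrt t.
\]
By \eqref{star} and $v=\mathcal Du$, this gives $\|\pa_\ze u\|_{L^1}\le C$ and \eqref{main3} for $p=1$. The other values of $p$ follow by interpolation with \eqref{main1}.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:SV}.} Take $h_0=\eta_0-b$. For $\rho=1$ we have $J^*h+\Phi=\eta$. When $\e=\de=0$, \eqref{weak} and \eqref{mass} say that, for almost every $\ze$, the function $u(\cdot,\cdot,\ze)$ is a Lipschitz solution of $\pa_tu+u\cdot\na u=-\na\eta$ with datum $u_0$. Such a solution is unique, so $u$ does not depend on $\ze$. Integrating \eqref{mass} in $\ze$, we see that $(\eta,u)$ is the classical solution of \eqref{SV}. The estimates follow from \eqref{main2}, \eqref{main3}, $\eta=b+\int_0^1h\,d\ze$ and $dy=h\,d\ze$.\qed

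\begin{remark}\label{rem:sharp}
By \eqref{main1}, $|u^{\e,\de}|\le C\ze/(\e\sqrt t)$. By Lemma \ref{lem:Euler}, $|u^{0,\de}-u_0|\le Ct$. If $u_0(x_0,0)\ne0$, then $|u^{\e,\de}-u^{0,\de}|\ge c$ for small $t$, for $x$ near $x_0$ and $\ze\le c\e\sqrt t$. Thus $\|u^{\e,\de}-u^{0,\de}\|_{L^p}\ge c(\e\sqrt t)^{1/p}$, and \eqref{main3} is optimal.

The bound \eqref{main3} for $u$ also holds in the original variables, in $L^p$ of the intersection of the two fluid domains. Indeed $|\Phi^{\e,\de}-\Phi^{0,\de}|\le C\e\sqrt t$, and $u^{0,\de}$ has bounded variation in $\ze$, uniformly in $x$.
\end{remark}

\appendix
\section{Regularity of the inviscid solution and multipliers in time}

\subsection{The inviscid solution}
\begin{lemma}\label{lem:Euler}
Assume \eqref{H1} and \eqref{H2}, and let $\e=0$. After decreasing $r_0,T$ and increasing $\la$, independently of $\de$, the derivative $\pa_\ze m$ taken on each layer is bounded in $X(L^2)$. Moreover $\|u(t)-u_0\|_{L^\infty}\le Ct$.
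\end{lemma}
\begin{proof}
Let $B^1$ be the space of $g\in B$ such that $\pa_\ze g\in L^2$ on each layer. It is a Banach algebra. By \eqref{H2}, the functions $b,\rho,h_0^{\pm1},\beta_0,U_0$ are bounded in $X(B^1)$ for small $r_0$. The operators of Lemma \ref{lem:K} are bounded on $B^1$, because $\pa_\ze K=1-\Lambda K$ and $\pa_\ze K^*=\Lambda K^*-1$.

For $\e=0$, the problem \eqref{R2} is, at each time, the problem \eqref{res} with $z=1$. By \eqref{line} its solution satisfies
\[
m_d=-\de J\na\cdot m',\qquad\mathsf pm'=F'-(\sa_0e_d)'m_d-\de\na J^*(\sa_0m-F)_d.
\]
Together with Proposition \ref{pro:normal}, this shows that $F\mapsto m$ is bounded on $B^1$, uniformly in $\de$. The proofs of Proposition \ref{pro:lin} and Lemma \ref{lem:contr} now apply with $B^1$ in place of $B$ and $M=G=0$. They give a solution bounded in $X(B^1)$, and it is $W^{0,\de}$ by uniqueness.

Finally, $\|A_1(t)\|_B+\|F(t)-\sa_0m_0\|_B\le Ct$ by \eqref{R1} and \eqref{R3}. Since $\Pi m_0=0$, we get $\|m(t)-m_0\|_B\le Ct$, and the last assertion follows.
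\end{proof}

\subsection{Proof of Lemma \ref{lem:time}}
Let $\vartheta=\frac34-\gamma$. In all four cases $0<\vartheta-a<1$. In the formula
\[
\mathcal K(t)=\frac1{2\pi i}\int e^{zt}\mathfrak m(z)\frac{dz}z
\]
we integrate over the boundary of $\Sigma\cap\{|z|\ge1/t\}$. This gives $\|\mathcal K^{(j)}(t)\|\le Ct^{-a-j}$ for $j=0,1,2$ and $t\le1$.

Normalize $g$ to have norm $1$ on the interval considered, and put $w=\mathfrak m(\pa_t)g$. Differentiate $\int_0^{t-\sigma}\mathcal K(t-s)g(s)ds$ and let $\sigma\to0$. Since $\vartheta>a$, the derivatives converge locally uniformly, and
\[
w(t)=\mathcal K(t)g(t)+\int_0^t\mathcal K'(t-s)\big(g(s)-g(t)\big)ds.
\]
As $\|g(s)-g(t)\|\le s^{-\gamma}t^{-\vartheta}(t-s)^\vartheta$, we obtain $\|w(t)\|\le Ct^{-\gamma'}$. This also gives the H\"older bound between $t$ and $t'=t+\tau$ when $\tau\ge t/4$.

For $0<\tau<t/4$ we split the integrals at $s=t-\tau$ and find
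\begin{align*}
w(t')-w(t)={}&\big(\mathcal K(t')-\mathcal K(t)\big)g(t)+\mathcal K(2\tau)\big(g(t')-g(t)\big)\\
&+\int_0^{t-\tau}\big(\mathcal K'(t'-s)-\mathcal K'(t-s)\big)\big(g(s)-g(t)\big)ds\\
&+\int_{t-\tau}^{t'}\mathcal K'(t'-s)\big(g(s)-g(t')\big)ds-\int_{t-\tau}^t\mathcal K'(t-s)\big(g(s)-g(t)\big)ds.
\end{align*}
The first term is at most $C\tau t^{-1-\gamma'}$. The second, fourth and fifth are at most $C\tau^{\vartheta-a}t^{-\vartheta-\gamma}$. Since $\vartheta-a<1$, the third is at most
\[
C\tau t^{-\vartheta}\int_0^{t-\tau}(t-s)^{\vartheta-a-2}s^{-\gamma}ds\le C\tau^{\vartheta-a}t^{-\vartheta-\gamma}+C\tau t^{-1-\gamma'}.
\]
Altogether $\|w(t')-w(t)\|\le Ct^{-\gamma'}(\tau/t)^{3/4-\gamma'}$, as required. The same formulas can be estimated in any weaker norm for which $\mathfrak m$ satisfies the assumed bound.\qed

\end{document}
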